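# Absolute continuity and spectral gap for dynamical systems perturbed by noise without a density

Claude

*Autonomous unpublished manuscript*

A smooth dynamical system perturbed by noise with a density has finitely many ergodic stationary measures, all absolutely continuous, and its transfer operator has a spectral gap. In this paper, we show that Cramér's condition can replace the density for an arbitrary $C^1$ local diffeomorphism. No contraction, expansion or volume preservation is assumed, and the noise may be degenerate. For additive noise on a torus, we prove that the spectral gap holds for all such maps if and only if Cramér's condition holds, and we find the optimal integrability exponent of the stationary densities. Several examples are given.

## 1. Introduction

A smooth map can have infinitely many attractors, and its invariant measures are often singular. Palis (2000) conjectured that every system can nevertheless be approximated by systems with finitely many physical measures. For randomly perturbed systems, finiteness holds with almost no hypothesis on the map, provided that the noise has a density. Brin and Kifer (1987) and Araújo (2000) obtained finitely many absolutely continuous stationary measures that describe almost all time averages. Barrientos, Nakamura, Nakano and Toyokawa (2022) reduced the hypothesis, for continuous random maps, to absolute continuity of the $n$-step transition probabilities for some $n$. They also showed that a power of the transfer operator is then compact. Further background can be found in Lasota and Mackey (1994) and Zmarrou and Homburg (2007). Noise that has a density but acts in only some directions is treated in Meyn and Tweedie (1993, Chapter 7) and Yarmola (2011).

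Much less is known when the transition probabilities are singular. Some condition is needed, since $X_n=X_{n-1}/3+\xi_n$ with two-valued noise has a Cantor stationary law. Recent work places the condition on the dynamics. DeWitt and Dolgopyat (2025) obtained an essential spectral gap for volume preserving diffeomorphisms that are coexpanding on average, and absolutely continuous stationary measures for their small dissipative perturbations. Brown, Lee, Obata and Ruan (2024, 2025) proved absolute continuity for classes of dissipative random surface diffeomorphisms with hyperbolic behavior; see also Brown, Eskin, Filip and Rodriguez Hertz (2026). One can instead assume that convolution with the noise law improves integrability, and use the theorem of Glück (2020) on hyperbounded operators. That assumption excludes laws with atoms and laws of dimension zero.

Here we ask which noise laws produce a spectral gap for *every* local diffeomorphism. For additive noise on a torus, let $c$ be the upper limit of the moduli of the Fourier coefficients of the noise, and let $J$ be the largest factor by which the map can increase a density. An $L^2$ estimate gives a gap when $c\sqrt J<1$. This fails for strongly dissipative maps, and interpolation with $L^1$ leads to the same restriction. We prove that Cramér's condition $c<1$ alone is necessary and sufficient. The gap holds on $L^p$ whenever $cJ^{1-1/p}<1$, and this range cannot be enlarged. Sufficiency extends to degenerate noise on manifolds under the usual rank condition.

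The proof studies approximate eigenfunctions through their defect measures, in the manner of Lions (1985). Its main ingredient says that a singular measure admits few nonsingular translations, as measured by a Cramér law. This is a relative of the results of Host, Méla and Parreau (1991) on quasi-invariance groups of singular measures. We also use the finiteness of the entropy of Furstenberg (1963) for smooth systems (cf. Baxendale (1989)). The versions we need are proved below.

Section 2 states the results, Section 3 gives examples, and Section 4 contains the proofs.

## 2. Main results

### 2.1. Systems with possibly degenerate noise

Let $M$ be a smooth Riemannian manifold of dimension $d$ with volume $m$. It need not be compact or connected. Let $f:M\to M$ be a $C^1$ map whose derivative is everywhere invertible, and let $(t,x)\mapsto\theta_t(x)$ be a $C^1$ action of $\mathbb R^k$ on $M$. We consider the Markov chain

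$$X_n=F_{\xi_n}(X_{n-1}),\qquad F_t=\theta_t\circ f,\tag{2.1}$$

where the $\xi_n$ are i.i.d., independent of $X_0$, and have a law $\nu$ with compact support $\Xi\subset\mathbb R^k$. Additive noise corresponds to $\theta_t(x)=x+t$.

Put $e_\lambda(t)=\exp(2\pi i\langle\lambda,t\rangle)$, and put $F_\omega=F_{t_j}\circ\cdots\circ F_{t_1}$ for $\omega=(t_1,\dots,t_j)\in\Xi^j$. Let $\Theta(x)\subset T_xM$ be the range of the derivative of $t\mapsto\theta_t(x)$ at $0$. We say that a family of local diffeomorphisms $G$ *spans at* $x$ if the subspaces $DG(x)^{-1}\Theta(G(x))$ together span $T_xM$. Our conditions are the following.

**(A1)** There is a nonempty compact set $K\subset M$ with $F_t(K)\subset K$ for all $t\in\Xi$.

**(A2)** The law $\nu$ satisfies

$$c:=\limsup_{z\in\mathbb Z^k,\ |z|\to\infty}\Big|\int e_z\,d\nu\Big|<1.$$

**(A3)** The maps $F_\omega$, $\omega\in\bigcup_{j\ge1}\Xi^j$, span at every $x\in K$.

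By Lemma 1 below, the upper limit over real frequencies lies between $c$ and $\sqrt c$. Thus **(A2)** is the usual Cramér condition. Condition **(A3)** is automatic if $\Theta(x)=T_xM$ for all $x$, in which case we call the noise *nondegenerate*.

For compactly supported $h$, define the transfer operators

$$L_\omega h(y)=\sum_{x:F_\omega(x)=y}\frac{h(x)}{|\det DF_\omega(x)|},\qquad Th=\int L_th\,\nu(dt),$$

and let $J=\sup_{t\in\Xi}\|L_t1_K\|_\infty$, which is finite by compactness. Functions in the complex space $L^p(K)=L^p(K,m)$ are extended by zero. For such functions Hölder's inequality gives

$$|L_th|^p\le J^{p-1}L_t(|h|^p).\tag{2.2}$$

Hence $T$ is bounded on $L^p(K)$ and is a contraction on $L^1(K)$. We write $r_p(T)$ and $r_p^{\rm ess}(T)$ for its spectral radius and essential spectral radius on $L^p(K)$.

**Theorem 1.** *Under* **(A1)**–**(A3)**, *every stationary probability measure of (2.1) on $K$ is absolutely continuous. There exists $p_0>1$ such that, for $1<p<p_0$,*

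$$r_p^{\rm ess}(T)<r_p(T)=1.\tag{2.3}$$

*If the noise is nondegenerate, then (2.3) holds for every $p\in(1,\infty)$ satisfying*

$$cJ^{1-1/p}<1.\tag{2.4}$$

**Corollary 1.** *Assume* **(A1)**–**(A3)**, *and let $p$ satisfy (2.3).*

(i) *There are finitely many ergodic stationary probability measures on $K$, and their densities belong to $L^p(K)$.*

(ii) *For $m$-almost every starting point in $K$, the measures $n^{-1}\sum_{j<n}\delta_{X_j}$ almost surely converge weakly to one of them.*

(iii) *There are an integer $\ell\ge1$, a projection $\Pi$ of finite rank and constants $C>0$ and $\rho<1$ such that $\|T^{\ell n}-\Pi\|_{L^p\to L^p}\le C\rho^n$. If $X_0$ has a stationary law on $K$ that is ergodic for $\{X_{\ell n}\}$, then $\{X_n\}$ is strongly mixing at a geometric rate.*

### 2.2. Additive noise on the torus

Let $M=K=\mathbb R^d/\mathbb Z^d$ and $X_n=f(X_{n-1})+\xi_n$. Any law on the torus can be regarded as a law on $[0,1)^d$, and $c$ is then the upper limit of the moduli of its Fourier coefficients. In this setting, neither **(A2)** nor (2.4) can be weakened.

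**Theorem 2.** (i) *A law $\nu$ on the torus satisfies $c<1$ if and only if, for every $C^1$ local diffeomorphism $f$, there exists $p\in(1,\infty)$ with $r_p^{\rm ess}(T)<1$.*

(ii) *For any $c\in(0,1)$ and $J>1$, there are a law $\nu$ and a smooth diffeomorphism $f$ with these constants such that the stationary law is unique and, for $p\in(1,\infty)$, its density belongs to $L^p$ if and only if (2.4) holds.*

The necessity in (i) concerns the spectral gap. We do not claim that Cramér's condition is necessary for absolute continuity alone.

## 3. Examples

*Singular noise.* The standard Cantor law has $|\int e_z\,d\nu|=\prod_{j\ge1}|\cos(2\pi z/3^j)|$. For a nonzero integer $z$, one factor equals $1/2$, so $c\le1/2$. There are also laws carried by compact sets of Hausdorff dimension zero whose Fourier coefficients tend to zero (Ivashev-Musatov (1962)). With such noise, every stationary measure of every $C^1$ local diffeomorphism of the circle has a density in $L^p$ for all $p<\infty$.

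*Nonlinear autoregressions.* Let

$$Y_n=a(Y_{n-1},\dots,Y_{n-d})+\xi_n,$$

where $a$ is $C^1$, its derivative in the last variable never vanishes, and the $\xi_n$ are bounded and satisfy **(A2)**. The vector $(Y_n,\dots,Y_{n-d+1})$ follows (2.1), with noise in the first coordinate only. A product of $j<d$ derivatives of $f$ sends the first basis vector to a vector whose entry $j+1$ is one and whose later entries vanish. Hence **(A3)** holds, and our results apply on every compact set satisfying **(A1)**. This includes Hénon maps on trapping regions.

*The Anderson model.* The Furstenberg measure of the one-dimensional Anderson model at energy $E$ is the stationary law of

$$X_n=E-\xi_n-1/X_{n-1}$$

on the projective line. Here $\theta_t(x)=x-t$, and $\Theta$ vanishes only at $\infty$. Since $X_1$ and $X_2$ cannot both equal $\infty$, condition **(A3)** holds. For any bounded potential satisfying Cramér's condition, the Furstenberg measure therefore has a density in some $L^p$ with $p>1$, at every energy and every disorder strength.

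*Noncommuting flows.* Let $M$ be closed, and let the smooth vector fields $V_1,\dots,V_s$ span each tangent space. Apply $f$, and then run the $s$ flows in turn for independent times with law $\nu$, where **(A2)** holds and $0\in\Xi$. This is the $s$-step chain of a system (2.1) on $s$ copies of $M$, visited cyclically, with $\theta$ equal to the flow of $V_i$ on the $i$th copy. Words consisting of zeros verify **(A3)**. Thus the results apply on any closed manifold.

## 4. Proofs

We write $\|\sigma\|$ for the total variation norm of a complex measure on $M$, and $G\sigma$ for its image under a map $G$. A bounded family of measures is *$\theta$-equicontinuous* if $\sup_\sigma\|\theta_t\sigma-\sigma\|\to0$ as $t\to0$. A single measure with this property is *$\theta$-continuous*. For $\psi\in C_c(M)$,

$$\|\theta_t(\psi\sigma)-\psi\sigma\|\le\|\psi\circ\theta_{-t}-\psi\|_\infty\|\sigma\|+\|\psi\|_\infty\|\theta_t\sigma-\sigma\|.\tag{4.1}$$

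The $\theta$-continuous measures form a closed linear space that contains $L^1(m)$ and is invariant under each $\theta_t$. By (4.1) and the density of $C_c(M)$ in $L^1(|\sigma|)$, if this space contains $\sigma$, then it contains every measure absolutely continuous with respect to $|\sigma|$.

A measure is *$\theta$-singular* if it is singular to all $\theta$-continuous measures. Every finite positive measure is $\theta$-continuous on some Borel set and $\theta$-singular on its complement: take a set of maximal measure on which it is $\theta$-continuous.

Finally, let $\sigma^{(r)}$ be the average of $\theta_t\sigma$ over $|t|\le r$ with respect to Lebesgue measure. It is $\theta$-continuous and converges weakly to $\sigma$ as $r\to0$.

**Lemma 1.** *For any finite family $\mathcal H$ of disjoint Borel sets of positive $\nu$-measure,*

$$\limsup_{\lambda\in\mathbb R^k,\ |\lambda|\to\infty}\ \sum_{H\in\mathcal H}\frac1{\nu(H)}\Big|\int_He_\lambda\,d\nu\Big|^2\le c.\tag{4.2}$$

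**Proof.** Take a sequence $\lambda_n$ attaining the upper limit. Along a subsequence, $\lambda_n=z_n+s_n$, where $z_n\in\mathbb Z^k$, $s_n\to s$, and $e_{z_n}\to g$ weakly in $L^2(\nu)$. Then

$$\|g\|_{L^2(\nu)}^2=\lim_l\lim_n\int e_{z_n-z_l}\,d\nu\le c.$$

Since $e_{\lambda_n}\to e_sg$ weakly, the Cauchy–Schwarz inequality on each $H$ gives (4.2). □

For such a family, set

$$D_{\mathcal H}(\sigma)=\sum_{H\in\mathcal H}\frac1{\nu(H)}\int_H\int_H\|\theta_s\sigma-\theta_t\sigma\|\,\nu(ds)\nu(dt).$$

**Lemma 2.** *Suppose that $a:=\sum_{H\in\mathcal H}\nu(H)>c$. There is $R=R(\mathcal H)$ such that, for all $t$ and all complex measures with $\|\sigma\|\le1$,*

$$\|\theta_t\sigma-\sigma\|\le R|t|+6\Big(\frac{D_{\mathcal H}(\sigma)}{a-c}\Big)^{1/2}.\tag{4.3}$$

**Proof.** The maps $\theta_t$ commute, so $D_{\mathcal H}(\sigma^{(r)})\le D_{\mathcal H}(\sigma)$. The total variation norm is weakly lower semicontinuous. It therefore suffices to treat $\theta$-continuous $\sigma$.

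For $z\in\mathbb C$, put $z'=z/\sqrt{|z|}$, with $0'=0$. We use the elementary inequalities

$$|z'-w'|^2\le2|z-w|,\qquad |z-w|\le(|z'|+|w'|)|z'-w'|.$$

Given finitely many measures dominated by $\beta$, represent each by $(d\sigma/d\beta)'\in L^2(\beta)$. The resulting inner product and Hellinger distance $d_H$ do not depend on $\beta$ and are invariant under $\theta_t$. For measures of norm at most one,

$$\tfrac12d_H(\sigma_1,\sigma_2)^2\le\|\sigma_1-\sigma_2\|\le2d_H(\sigma_1,\sigma_2).\tag{4.4}$$

The function $t\mapsto\langle\theta_t\sigma,\sigma\rangle$ is continuous and positive definite. By Bochner's theorem, there is a positive measure $\zeta$ of mass $\|\sigma\|$ such that

$$d_H(\theta_s\sigma,\theta_t\sigma)^2=\int|e_\lambda(s)-e_\lambda(t)|^2\,\zeta(d\lambda).$$

Denote the sum in (4.2) by $S(\lambda)$. It never exceeds $a$, and by Lemma 1 it is at most $(a+c)/2$ when $|\lambda|>R_0$, for some $R_0=R_0(\mathcal H)$. Thus

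$$2D_{\mathcal H}(\sigma)\ge2\int(a-S(\lambda))\,\zeta(d\lambda)\ge(a-c)\,\zeta(|\lambda|>R_0).$$

It follows that $d_H(\theta_t\sigma,\sigma)^2\le(2\pi R_0|t|)^2+8D_{\mathcal H}(\sigma)/(a-c)$. Now apply (4.4). □

For $E\subset M\times\Xi$, we denote its sections by $E_y\subset\Xi$ and $E^t\subset M$.

**Lemma 3.** *Let $\alpha$ and $\beta$ be finite positive measures, with $\alpha$ $\theta$-singular. Let $E$ be a Borel set such that the image of $(\alpha\otimes\nu)|_E$ under $(y,t)\mapsto(\theta_t(y),t)$ is absolutely continuous with respect to $\beta\otimes\nu$. Then $\nu(E_y)\le c$ for $\alpha$-almost all $y$. The same holds with $\theta_{-t}$ in place of $\theta_t$.*

**Proof.** Suppose that $\nu(E_y)>a>c$ on a set of positive $\alpha$-measure, and let $\varepsilon>0$. Since $L^1(\nu)$ is separable, there are Borel sets $B$ and $H$ with $\alpha(B)>0$, $\nu(H)>a$ and $\nu(H\setminus E_y)\le\varepsilon$ for all $y\in B$. Put $\sigma=\alpha|_B/\alpha(B)$.

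By hypothesis, there is a jointly measurable $g$ such that $\theta_t(\sigma|_{E^t})=g_t\beta$ for $\nu$-almost all $t$. Hence

$$\int_H\|\theta_t\sigma-g_t\beta\|\,\nu(dt)=\int\nu(H\setminus E_y)\,\sigma(dy)\le\varepsilon.$$

Since $L^1(\beta)$ is separable, there is a finite family $\mathcal H$ of disjoint subsets of $H$, of total measure at least $a$, on each of which $t\mapsto g_t$ oscillates by at most $\varepsilon$ in $L^1(\beta)$. Then $D_{\mathcal H}(\sigma)\le3\varepsilon$, and Lemma 2 gives

$$\limsup_{r\to0}\|\sigma^{(r)}-\sigma\|\le6\{3\varepsilon/(a-c)\}^{1/2}.$$

However, $\sigma^{(r)}$ and $\sigma$ are mutually singular probability measures, so the left side equals $2$. This is impossible for small $\varepsilon$. The last assertion follows by applying the result to the action $t\mapsto\theta_{-t}$. □

**Lemma 4.** *Suppose that finitely many $C^1$ local diffeomorphisms $G_i$ span at $x_0$. Then $x_0$ has an open neighborhood $O$, on which each $G_i$ is injective, with the following property. If $\mathcal S$ is a bounded family of complex measures carried by $O$, and $\{G_i\sigma:\sigma\in\mathcal S\}$ is $\theta$-equicontinuous for each $i$, then $\mathcal S$ is a relatively compact subset of $L^1(m)$.*

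**Proof.** Choose indices $i(l)$ and vectors $v_l\in\mathbb R^k$, $1\le l\le d$, so that the local flows

$$\phi^l_s=G_{i(l)}^{-1}\circ\theta_{sv_l}\circ G_{i(l)}$$

have linearly independent velocities at $x_0$. Here the inverses are local inverses. For $s\in\mathbb R^d$, put $\Phi_s=\phi^1_{s_1}\circ\cdots\circ\phi^d_{s_d}$. By the inverse function theorem, $(x,s)\mapsto(x,\Phi_s(x))$ is a $C^1$ diffeomorphism on a neighborhood of $\bar O\times[-r_0,r_0]^d$, if $O$ is small and relatively compact and $r_0$ is small.

For $r<r_0$, let $k_r$ be a continuous probability density supported in $[-r,r]^d$. The image of $k_r(s)\,ds$ under $s\mapsto\Phi_s(x)$ has a density $q_r(x,y)$ that is continuous and compactly supported on $\bar O\times M$. By the Arzelà–Ascoli theorem, the measures

$$S_r\sigma=\int\Phi_s\sigma\,k_r(s)\,ds=\Big(\int q_r(x,\cdot)\,\sigma(dx)\Big)m,\qquad\sigma\in\mathcal S,$$

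form a relatively compact subset of $L^1(m)$. Telescoping gives

$$\|\Phi_s\sigma-\sigma\|\le\sum_{l=1}^d\|\theta_{s_lv_l}G_{i(l)}\sigma-G_{i(l)}\sigma\|.$$

Hence $\|S_r\sigma-\sigma\|\to0$ uniformly over $\mathcal S$ as $r\to0$, which proves the lemma. □

We next record a uniform version of **(A3)**. Write $\omega|j$ for the first $j$ entries of a word $\omega$. Spanning is an open condition in the point and in the words, and $K$ is compact. Therefore there are integers $N,b$ and a nonempty open set $\Omega_0\subset(\Xi^N)^b$ such that, for $(\omega^1,\dots,\omega^b)\in\Omega_0$,

$$\text{the maps }F_{\omega^i|j},\quad 1\le i\le b,\ 1\le j\le N,\quad\text{span at every point of }K.\tag{4.5}$$

Since $\Xi$ is the support of $\nu$, we have $\kappa:=\nu^{Nb}(\Omega_0)>0$. Put $\eta=(1-c)\kappa/b$ and $\tilde F(x,t)=(F_t(x),t)$.

**Lemma 5.** *Let $\mu$ be a finite positive measure on $K$ that is singular to $m$. Let $E\subset K\times\Xi$ be a Borel set with*

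$$\tilde F\big((\mu\otimes\nu)|_E\big)\ll\mu\otimes\nu,\tag{4.6}$$

*and define the sub-Markov kernel $Q(x,B)=\nu\{t\in E_x:F_t(x)\in B\}$. Then $Q^N(x,K)\le1-\eta$ for $\mu$-almost all $x$.*

**Proof.** Choose a Borel set $C$ such that $f\mu$ is $\theta$-continuous on $C$ and $\theta$-singular off $C$. Put $A=K\cap f^{-1}(C)$. Split $K\setminus A$ into finitely many Borel sets $B$ on which $f$ is injective. Applying Lemma 3 to each $\alpha=f(\mu|_B)$, with $\beta=\mu$, gives

$$\nu(E_x)\le c\qquad\text{for }\mu\text{-almost all }x\notin A.\tag{4.7}$$

For $\omega=(t_1,\dots,t_N)$, put $x_0=x$ and $x_j=F_{\omega|j}(x)$. Say that the path is killed if $(x_j,t_{j+1})\notin E$ for some $j<N$. Let $W(x)$ be the set of $\omega$ for which it is not killed and $x_0,\dots,x_{N-1}\in A$.

By (4.6), $\mu Q^j\ll\mu$. Thus, for $\mu$-almost all $x$, the path almost surely avoids the exceptional set in (4.7) as long as it survives. A path outside $W(x)$ is either killed while in $A$, or first reaches the complement of $A$ alive at some time $j<N$. In the latter case it is killed at the next step with conditional probability at least $1-c$. Consequently,

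$$1-Q^N(x,K)\ge(1-c)\{1-\nu^N(W(x))\}\qquad\mu\text{-a.e.}$$

It remains to show that $\nu^N(W(x))\le1-\kappa/b$ almost everywhere. Otherwise, $\Omega_0\cap W(x)^b$ has positive measure for a set of $x$ of positive $\mu$-measure. By Fubini's theorem, there is $(\omega^1,\dots,\omega^b)\in\Omega_0$ such that

$$B=\{x:\omega^i\in W(x)\text{ for all }i\}$$

has positive $\mu$-measure. By (4.6), we may also require that $F_t(\mu|_{E^t})\ll\mu$ for every entry $t$ of these words.

Cover $K$ by finitely many neighborhoods given by Lemma 4 for the maps (4.5). For one of them, $\sigma=\mu|_{B\cap O}$ is nonzero. By induction on $j<N$, the measure $F_{\omega^i|j}\sigma$ is carried by $A$ and is absolutely continuous with respect to $\mu$. Its image under $f$ is therefore absolutely continuous with respect to $(f\mu)|_C$, and so is $\theta$-continuous. Hence $F_{\omega^i|(j+1)}\sigma$ is $\theta$-continuous. Lemma 4 now gives $\sigma\ll m$, a contradiction. □

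**Lemma 6.** *If $\mu$ is a stationary probability measure on $K$, then $\tilde F(\mu\otimes\nu)\ll\mu\otimes\nu$.*

**Proof.** Embed $M$ smoothly in a Euclidean space, and let $\mathcal P_l$ be the partition of $K$ by dyadic cubes of side $2^{-l}$. We can cover $K$ by finitely many subsets on each of which $|x-x'|\le C|F_t(x)-F_t(x')|$ for all $t\in\Xi$. Thus the preimage in $K$ of a cell under $F_t$ meets at most $C'$ cells, where $C'$ does not depend on $t$ or $l$.

Let $X_0$ have law $\mu$, and let $Y_0,Y_1$ be the cells containing $X_0,X_1$. By stationarity and independence, their Shannon entropies satisfy

$$H(Y_1)=H(Y_0)=H(Y_0\mid\xi_1)\le H(Y_1\mid\xi_1)+\log C'.$$

Let $Z_l$ be the density of the law of $(X_1,\xi_1)$ with respect to $\mu\otimes\nu$ on $\sigma(\mathcal P_l)\otimes\mathcal B(\Xi)$. Then $\{Z_l\}$ is a martingale, and

$$\int Z_l\log Z_l\,d(\mu\otimes\nu)=H(Y_1)-H(Y_1\mid\xi_1)\le\log C'.$$

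It is therefore uniformly integrable, and its limit is the required density. □

The next lemma is the main step. Choose $p_0>1$ so that $J^{N(p-1)}(1-\eta)<1$ for $1<p<p_0$.

**Lemma 7.** *Suppose that $1<p<p_0$, or that the noise is nondegenerate and $p\in(1,\infty)$ satisfies (2.4). If $|\lambda|\ge1$, $h_n\in L^p(K)$, $\|h_n\|_p\le1$ and $\|Th_n-\lambda h_n\|_p\to0$, then $\{h_n\}$ has a subsequence that converges in $L^p$.*

**Proof.** We pass to subsequences without changing notation. Put $q=p/(p-1)$ and $\varphi_n=\bar h_n|h_n|^{p-2}$, with $\varphi_n=0$ where $h_n=0$. We may assume that $|h_n|^pm$ converges weakly to a measure $\mu$ on $K$.

*Step 1: $\mu$ is absolutely continuous.* Let $\Gamma$ be a weak limit of the measures

$$L_th_n(y)\,\varphi_n(y)\,m(dy)\nu(dt)$$

on $K\times\Xi$. Its first marginal is $\lambda\mu$. By (2.2) and Young's inequality, for every $z>0$,

$$|\Gamma|\le\frac{z^pJ^{p-1}}p\,\tilde F(\mu\otimes\nu)+\frac{z^{-q}}q\,\mu\otimes\nu.\tag{4.8}$$

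Let $\mu_s$ be the singular part of $\mu$, carried by an $m$-null Borel set $S\subset K$, and put $\Lambda=\tilde F(\mu_s\otimes\nu)$. Each $F_t$ maps absolutely continuous measures to absolutely continuous measures. Hence, on $S\times\Xi$, we may replace $\mu$ by $\mu_s$ in (4.8).

Choose a Borel set $D\subset S\times\Xi$ such that $\Lambda$ and $\mu_s\otimes\nu$ are equivalent on $D$ and mutually singular on $(S\times\Xi)\setminus D$. By (4.8), $\Gamma$ vanishes on the latter set. Minimizing over $z$, we obtain for Borel $B\subset S$

$$\mu_s(B)\le J^{1/q}\,\Lambda(D_B)^{1/p}\,(\mu_s\otimes\nu)(D_B)^{1/q},\qquad D_B=D\cap(B\times\Xi).\tag{4.9}$$

The set $E=(K\times\Xi)\cap\tilde F^{-1}(D)$ satisfies (4.6) for $\mu_s$, and its kernel satisfies $\mu_sQ(B)=\Lambda(D_B)$. Thus (4.9) implies $\mu_s\le J^{p-1}\mu_sQ$. Iterating and using Lemma 5, we get

$$\|\mu_s\|\le J^{N(p-1)}(1-\eta)\|\mu_s\|.$$

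Hence $\mu_s=0$ if $p<p_0$.

Now suppose that the noise is nondegenerate. Lemma 4, applied to the identity map, shows that all $\theta$-continuous measures are absolutely continuous. The singular measures $f\mu_s$ and $\mu_s$ are therefore $\theta$-singular. Lemma 3 with $(\alpha,\beta)=(f\mu_s,\mu_s)$ gives $\Lambda(D)\le c\|\mu_s\|$. Its version for $\theta_{-t}$, with $(\alpha,\beta)=(\mu_s,f\mu_s)$, gives $(\mu_s\otimes\nu)(D)\le c\|\mu_s\|$. Taking $B=S$ in (4.9), we find

$$\|\mu_s\|\le cJ^{1/q}\|\mu_s\|,$$

so (2.4) also implies $\mu_s=0$.

We can thus write $\mu=u^pm$ with $0\le u\in L^p(K)$. If $u=0$, then $h_n\to0$. From now on we assume $u\ne0$.

*Step 2: $h_n$ is almost invariant up to a continuous factor.* Fix a compact neighborhood $K'$ of $K$. We claim that, for $1\le j\le N$ and $\varepsilon>0$, there is a continuous function $w$ on $M\times\Xi^j$, supported in $K'\times\Xi^j$, such that

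$$\limsup_n\int\|h_n-w(\cdot,\omega)\,h_n\circ F_\omega\|_p^p\,\nu^j(d\omega)\le\varepsilon.\tag{4.10}$$

Put $\tilde m=m\otimes\nu^j$ and $U(x,\omega)=u(F_\omega(x))$. For $\psi\in C_c(M\times\Xi^j)$, the function $\int L_\omega\psi(\cdot,\omega)\,\nu^j(d\omega)$ is continuous. It follows that $|h_n\circ F_\omega|^p\tilde m\to U^p\tilde m$ vaguely.

Let $\Gamma'$ be a weak limit of $h_n(x)\varphi_n(F_\omega(x))\tilde m$ on $K\times\Xi^j$. Young's inequality, used as in (4.8) with rational $z$, shows that $\Gamma'=\gamma\tilde m$ with $|\gamma|\le uU^{p-1}$. Since $T^jh_n-\lambda^jh_n\to0$, the image of $\Gamma'$ under $(x,\omega)\mapsto F_\omega(x)$ is $\lambda^ju^pm$. Integrating $u^{1-p}1_{\{u>0\}}$ against this image gives

$$\lambda^j\int u\,dm=\int_{\{U>0\}}\gamma U^{1-p}\,d\tilde m.$$

The integrand on the right has modulus at most $u(x)$, whereas $|\lambda|\ge1$. Therefore $|\lambda|=1$, $u=0$ almost everywhere on $\{U=0\}$, and

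$$\gamma=\lambda^juU^{p-1}\qquad\tilde m\text{-a.e.}\tag{4.11}$$

For complex $y,z$, define

$$\Delta(y,z)=\frac{|y|^p}p+\frac{|z|^p}q-\operatorname{Re}(y\bar z|z|^{p-2}).$$

This function is continuous, nonnegative and homogeneous of degree $p$, and it vanishes only when $y=z$. Hence, for every $\delta>0$, there is $C_\delta$ such that

$$|y-z|^p\le\delta(|y|^p+|z|^p)+C_\delta\Delta(y,z).\tag{4.12}$$

For nonnegative $v\in C_c(M\times\Xi^j)$, the limits above and (4.11) give

$$\lim_n\int\Delta(h_n,\lambda^jv\,h_n\circ F_\omega)\,d\tilde m=\int\Delta(u,vU)\,d\tilde m.$$

The function $1_{\{U>0\}}u/U$ belongs to $L^p(U^p\tilde m)$ and vanishes outside $K\times\Xi^j$. We can therefore choose $v$, supported in $K'\times\Xi^j$, with $vU$ arbitrarily close to $u$ in $L^p(\tilde m)$. The right side is then arbitrarily small. By (4.12), the claim (4.10) follows with $w=\lambda^jv$.

*Step 3: equicontinuity in the directions of the noise.* Put $\tau(h)=h|h|^{p-1}m$. This is the Mazur map from $L^p$ onto $L^1$. Both $\tau$ and its inverse are uniformly continuous on bounded sets, over any measure space, because

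$$C_p^{-1}|y-z|^p\le\big|y|y|^{p-1}-z|z|^{p-1}\big|\le p(|y|+|z|)^{p-1}|y-z|.$$

With $a_t=|\det D\theta_{-t}|$, we have $\theta_t\tau(h)=\tau(a_t^{1/p}h\circ\theta_{-t})$. Consequently, for a bounded family in $L^p$ supported in a fixed compact set,

$$\{\tau(h)\}\text{ is }\theta\text{-equicontinuous}\iff\lim_{t\to0}\sup_h\|h\circ\theta_t-h\|_p=0.\tag{4.13}$$

Let $g_n$ be the density of $f(h_nm)$. Then $L_th_n=a_t\,g_n\circ\theta_{-t}$, and so $\theta_t\tau(g_n)=\tau(a_t^{-1/q}L_th_n)$. The operators $L_t$, $t\in\Xi$, are uniformly bounded from $L^p(K')$ to $L^p(M)$, and

$$L_t\big(w(\cdot,t)\,h_n\circ F_t\big)=\big(L_tw(\cdot,t)\big)h_n.$$

Apply $L_t$ in (4.10) with $j=1$, multiply by $a_t^{-1/q}$, and apply the Mazur map on $L^p(m\otimes\nu)$. For each $\varepsilon>0$, this produces $v\in C_c(M\times\Xi)$ with

$$\limsup_n\int\|\theta_t\tau(g_n)-v(\cdot,t)\tau(h_n)\|\,\nu(dt)\le\varepsilon.$$

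Partition $\Xi$, up to a null set, into finitely many sets on which $t\mapsto v(\cdot,t)$ oscillates by at most $\varepsilon$ in the supremum norm. For this family $\mathcal H$,

$$\limsup_nD_{\mathcal H}(\tau(g_n))\le3\varepsilon.$$

The measures $\tau(g_n)$ are bounded in norm, and each is $\theta$-continuous. Since $\varepsilon$ is arbitrary, Lemma 2 with $a=1$ shows that they are $\theta$-equicontinuous.

Thus $\{g_n\}$ has the property on the right of (4.13). Because the $\theta_t$ commute, so does the sequence

$$Th_n=\int a_t\,g_n\circ\theta_{-t}\,\nu(dt).$$

As $h_n-\lambda^{-1}Th_n\to0$, we conclude that $\{\tau(h_n)\}$ is $\theta$-equicontinuous.

*Step 4: compactness.* By (4.10), for $1\le j\le N$ and $l\ge1$ there is a continuous compactly supported $w_{j,l}$ such that

$$\epsilon_{n,j,l}(\omega)=\|h_n-w_{j,l}(\cdot,\omega|j)\,h_n\circ F_{\omega|j}\|_p$$

satisfies $\limsup_n\int\epsilon_{n,j,l}\,d\nu^N<4^{-l}$. Choose $l(n)\to\infty$ so slowly that the functions

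$$\epsilon_n=\sum_{j\le N}\sum_{l\le l(n)}2^l\epsilon_{n,j,l}$$

have bounded integrals. By Fatou's lemma, there are $(\omega^1,\dots,\omega^b)\in\Omega_0$ and a subsequence along which $\sum_i\epsilon_n(\omega^i)$ is bounded. Along this subsequence, each map $G$ in (4.5) satisfies

$$\inf_{w\in C_c(M)}\limsup_n\|h_n-w\,h_n\circ G\|_p=0.\tag{4.14}$$

Let $O$ be a neighborhood supplied by Lemma 4 for these maps, and let $\chi\in C_c(O)$. Since $G$ is injective on $O$, the measure $G\tau(\chi w\,h_n\circ G)$ equals $\psi\tau(h_n)$ for some $\psi\in C_c(M)$ that does not depend on $n$. These measures are $\theta$-equicontinuous by Step 3 and (4.1). By (4.14) and the uniform continuity of $\tau$, so are the measures $G\tau(\chi h_n)$.

Lemma 4 now shows that $\{\tau(\chi h_n)\}$ is relatively compact in $L^1$. Hence $\{\chi h_n\}$ is relatively compact in $L^p$. A finite partition of unity on $K$ completes the proof. □

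**Proof of Theorem 1.** Let $\mu=\mu_a+\mu_s$ be the Lebesgue decomposition of a stationary measure. One step of the chain sends $\mu_a$ to an absolutely continuous measure of the same mass that is bounded by $\mu$, and hence to $\mu_a$. Thus $\mu_s$ is stationary. If it were nonzero, Lemma 6 would allow us to take $E=K\times\Xi$ in Lemma 5, giving $1\le1-\eta$. Hence $\mu\ll m$. The chain is Feller on the compact set $K$, so a stationary law exists. In particular, $m(K)>0$.

Let $p$ be as in Lemma 7. For $|\lambda|\ge1$, that lemma implies that $T-\lambda$ has finite-dimensional kernel and closed range. The index of such operators is locally constant (Kato (1976), Section IV.5). The set $\{|\lambda|\ge1\}$ is connected, and $T-\lambda$ is invertible for large $|\lambda|$. Therefore $T-\lambda$ is Fredholm of index zero throughout this set, and $r_p^{\rm ess}(T)<1$.

Any spectral value with $|\lambda|\ge1$ is then an eigenvalue. Its eigenfunction lies in $L^1(K)$, where $T$ is a contraction, so $|\lambda|=1$. Finally, $T$ preserves integrals, so $1$ belongs to its spectrum. This proves (2.3). □

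**Proof of Corollary 1.** By (2.3), the spectrum on the unit circle consists of finitely many eigenvalues of finite algebraic multiplicity, and the rest lies in a smaller disc. These eigenvalues have no nontrivial Jordan blocks, since $T$ is an $L^1$ contraction. Thus $T$ is power bounded on $L^p$. For a positive power bounded operator with spectral radius one, the spectrum on the unit circle is closed under taking powers (Schaefer (1974), Theorem V.4.9). The eigenvalues on the circle are therefore roots of unity, which gives the estimate in (iii).

Let $um$ be a stationary law. The averages $n^{-1}\sum_{j<n}T^jh$ converge, for $h\in L^p$, to elements of the finite-dimensional space $\ker(T-1)\subset L^p$. By density, the same holds in $L^1$ for every $h\in L^1(K)$. Taking $h=u$ shows that $u$ lies in this space. Distinct ergodic laws are mutually singular, so (i) follows.

Suppose that $um$ is ergodic for the $\ell$-step chain. For bounded $\phi$, the function $\Pi(\phi u)$ is fixed by $T^\ell$ and bounded in modulus by $\|\phi\|_\infty u$. It therefore equals $u\int\phi u\,dm$. Since

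$$\mathrm E\,\phi(X_0)\psi(X_n)=\int\psi\,T^n(\phi u)\,dm,$$

the covariances decay geometrically, uniformly over $|\phi|,|\psi|\le1$. By the Markov property, this is geometric strong mixing.

For (ii), let $g(x)$ be the probability of the stated convergence when $X_0=x$. The event is shift invariant, so $\int g\,T^n1_K\,dm=\int_Kg\,dm$ for all $n$. By the ergodic theorem, $g=1$ almost everywhere with respect to every stationary law. The averages of $T^n1_K$ converge to $m(K)$ times a stationary density. Hence $\int_Kg\,dm=m(K)$. □

**Proof of Theorem 2.** If $c<1$, Theorem 1 applies to every $f$. If $c=1$, take $f$ to be the identity. The characters $e_z$ are then linearly independent eigenfunctions of $T$, and the moduli of their eigenvalues approach one along a sequence. Thus $r_p^{\rm ess}(T)=1$ for every $p$. This proves (i).

For (ii), choose a smooth circle diffeomorphism with derivative at least $1/J$ everywhere that equals $x/J$ on an interval $(-\delta,\delta)$. Let $f$ be its product with the identity in the remaining coordinates, and let $\nu=c\delta_0+(1-c)m$. The constants of this system are $c$ and $J$.

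The stationarity equation is $\mu=c\,f\mu+(1-c)m$. Writing $L$ for the transfer operator of $f$, we see that its unique solution has density

$$u=(1-c)\sum_{n\ge0}c^nL^n1.$$

The function $L^n1$ equals $J^n$ on a set of measure $2\delta J^{-n}$. Since all terms are nonnegative,

$$\int u^p\,dm\ge2\delta(1-c)^p\sum_{n\ge0}(c^pJ^{p-1})^n.$$

The series diverges when (2.4) fails. When (2.4) holds, $u\in L^p$ by Corollary 1. □
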